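\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\remark}{\smallskip\noindent{\bf Remark:}\ }

\begin{document}

\title{Optimal estimates for exponential renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential method of Ebrahimi-Fard and Patras factorizes a Hopf algebra character into a counterterm and a regular character, as formal series. We determine how large the two factors can be, in terms of the size of the character and of the norm $K_n$ of the subtraction map at order $n$. Our upper bound holds for every graded connected commutative Hopf algebra of finite type and every projector. If the dimensions of the Lie algebra of infinitesimal characters grow at most exponentially, the bound is attained, up to a geometric factor, by a Rota--Baxter scheme. It is therefore optimal for the Connes--Kreimer decomposition as well. In particular, convergence of coupling constant series is preserved by all schemes of size $(K_n)$ if and only if $\sum n^{-2}\log K_n<\infty$. We also find the exact loss of Gevrey order for geometric $K_n$, and show that for subexponential $K_n$ the radius of convergence of the Borel transform never decreases.
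\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Perturbative renormalization produces finite amplitudes from regularized ones by subtractions performed one loop order at a time. In the formulation of Connes and Kreimer \cite{CK}, the Feynman rules are a character $\varphi$ of a graded Hopf algebra $H$, with values in an algebra $A=A_-\oplus A_+$. When both summands are subalgebras, that is, when the projector $P_-$ onto $A_-$ is a Rota--Baxter map, the counterterm and the renormalized rules are the factors of the Birkhoff--Wiener--Hopf (BWH) decomposition of $\varphi$.

There are two ways of dispensing with the Rota--Baxter property. The Baker--Campbell--Hausdorff (BCH) recursion of Ebrahimi-Fard, Guo and Manchon \cite{EFGM} writes $\varphi$ as a product of two exponentials. The exponential method of Ebrahimi-Fard and Patras \cite{EFP} multiplies $\varphi$ by one counterfactor at each order. Assuming only that $A_+$ is a subalgebra, it yields a counterterm $\Upsilon$ such that $\varphi^+=\Upsilon*\varphi$ takes its values in $A_+$. The method was adapted to momentum subtraction in \cite{EFP2}. All these results are formal. They do not say whether the infinite product of counterfactors converges, or whether a large-order bound on $\varphi$ survives renormalization.

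Several works address neighbouring analytic questions. The closest is that of Menous \cite{Men1,Men2}, who studied the stability of subgroups of formal diffeomorphisms under the BWH decomposition for minimal subtraction. Dahmen and Schmeding \cite{DS} developed the Lie theory of groups of characters with prescribed growth. Convergence of ordered products of exponentials, with no subtraction map involved, is known for the Zassenhaus formula in Banach algebras \cite{CMN}, and was recently proved by Le Borgne and Marbach \cite{LBM} for Sussmann's product of analytic vector fields. We know of no estimate for the exponential method, and of no sharp one for the BWH decomposition in a general scheme.

The present article gives the optimal quantitative form of the factorization theorem of \cite{EFP}. Suppose that at order $n$ the subtraction map has norm at most $K_n$, and that the logarithmic derivative of $\varphi$ has norm at most $M_n$. We prove in Theorem~\ref{thm:main} that at order $N$ the counterfactor, and the logarithmic derivatives of $\Upsilon$ and $\varphi^+$, are bounded by $38^NW_N$, where:
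$$
	W_N=K_N\,\max_T\ \|[T]\|\prod_{\text{brackets of }T}\frac{K_{i}}{i+j}.
$$
Here $[T]$ runs over the iterated Lie brackets of degree $N$ of scalar infinitesimal characters, those of degree $n$ having norm at most $M_n$, and $i\le j$ are the degrees of the two arguments of a bracket. The norms on the Lie algebra are arbitrary, and neither $A_-$ nor $A_+$ has to be a subalgebra. Conversely, if the dimensions of the Lie algebra grow at most exponentially, a single Rota--Baxter example attains $W_N$ at every order, up to a geometric factor.

The important feature of this formula is that only the smaller degree $i$ appears in $K_i$. Estimating Bogoliubov's recursion term by term gives the product $K_1K_2\cdots K_N$, which is factorial already for $K_n=n$. The true threshold for convergence turns out to be the condition $\sum n^{-2}\log K_n<\infty$, familiar from Brjuno's work on small divisors \cite{Br}. Beyond it, $K_n=\lambda^n$ turns Gevrey order $\sigma$ into Gevrey order $\max(\sigma,\log_4\lambda)$. These properties also distinguish the exponential method from the BCH recursion, which diverges in a two-dimensional scheme.

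Let us indicate the limits of these results. We have not optimized the constants in the geometric factors. Moreover, bounds on the regularized Feynman rules are hypotheses here: we do not prove them for any field theory.

\medskip

The plan is the following. Section~\ref{sect:prelim} rewrites the exponential method in a two-sided form and proves two lemmas on the adjoint action. Section~\ref{sect:size} contains the basic estimate, the extremal scheme and the main theorem. In Section~\ref{sect:conv} we turn to convergence and Gevrey classes for the Hopf algebras of renormalization, and we end with a toy model.

\section{From Dynkin to Zassenhaus}
\label{sect:prelim}

\subsection{Preliminaries}

The ground field is $\CC$. Let $H=\bigoplus_{n\ge0}H_n$ be a graded connected commutative Hopf algebra, with augmentation ideal $H^+$, and let $A$ be a commutative unital algebra. The convolution algebra $\Lin(H,A)$ has product $*$ and unit $e$, and $\exp$ denotes its exponential. We write $f_n$ for the map that agrees with $f$ on $H_n$ and vanishes in the other degrees. The characters form a group $G(A)$, and the infinitesimal characters a Lie algebra $\frakg(A)=\prod_{n\ge1}\frakg_n(A)$. We abbreviate $\frakg_n(\CC)$ to $\frakg_n$, and set $\Ad_\psi x:=\psi*x*\psi^{-1}$.

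The grading operator $Yf:=\sum nf_n$ is a derivation for $*$. The logarithmic derivative, or Dynkin operator:
$$
	D(\psi):=Y\psi*\psi^{-1}
$$
is a bijection from $G(A)$ to $\frakg(A)$, see \cite{EFGP}. For $\psi,\chi\in G(A)$ and $x\in\frakg_n(A)$, the Leibniz rule gives:
\begin{equation}\label{eq:D}
	D(\psi*\chi)=D(\psi)+\Ad_\psi D(\chi),\qquad D(\exp x)=nx,\qquad
	(Y-n)\Ad_\psi x=[D(\psi),\Ad_\psi x].
\end{equation}
We say that a character $\psi$ \emph{starts in degree $n$} if $\psi_i=0$ for $0<i<n$. In that case $\psi_n\in\frakg_n(A)$, the series $D(\psi)$ vanishes in degrees less than $n$, and $D(\psi)_n=n\psi_n$.

Throughout, $P_-$ is a linear projector of $A$, $P_+:=id-P_-$ and $A_\pm:=P_\pm(A)$. The maps $P_\pm$ act on $\Lin(H,A)$ by composition, and preserve each $\frakg_n(A)$. We fix a sequence:
$$
	1\le K_1\le K_2\le\cdots.
$$
Seminorms may take the value $+\infty$. An inequality between seminorms is imposed only when the factors on its right-hand side are finite.

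\subsection{A two-sided form of the exponential method}

In \cite[\S3.1]{EFP} one sets $\varphi_0^+:=\varphi$ and $\varphi_n^+:=\Upsilon_n^-*\varphi_{n-1}^+$, where $\Upsilon^-_n:=\exp(-P_-(\varphi_{n-1}^+)_n)$ is the counterfactor of order $n$. For estimates it is better to remove the regular part as well, on the other side.

\begin{prop}\label{prop:two}
For $\varphi\in G(A)$ there are unique $\mu_n,\nu_n\in\frakg_n(A)$, with values in $A_-$ and $A_+$ respectively, such that $\Upsilon*\varphi=\varphi^+$, where:
$$
	\Upsilon:=\cdots*\exp(-\mu_2)*\exp(-\mu_1),\qquad \varphi^+:=\cdots*\exp(\nu_2)*\exp(\nu_1).
$$
They are given by $r_0:=\varphi$ and:
\begin{equation}\label{eq:rec}
	\rho_n:=(r_{n-1})_n,\qquad \mu_n=P_-\rho_n,\qquad \nu_n=P_+\rho_n,\qquad r_n:=\exp(-\mu_n)*r_{n-1}*\exp(-\nu_n),
\end{equation}
and $r_{n-1}$ starts in degree $n$. If $A_+$ is a unital subalgebra, then $\varphi^+\in G(A_+)$ and $\exp(-\mu_n)=\Upsilon_n^-$. If $A_-$ is a subalgebra too, then $\Upsilon$ solves Bogoliubov's recursion $\Upsilon=e-P_-(\Upsilon*(\varphi-e))$.
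\end{prop}

\begin{proof}
Given any $\mu_n,\nu_n\in\frakg_n(A)$, let $\Upsilon(n)$ and $R(n)$ be the products of the factors of $\Upsilon$ and $\varphi^+$ with index at most $n$. Put $r_n:=\Upsilon(n)*\varphi*R(n)^{-1}$. Then $\Upsilon*\varphi=\varphi^+$ holds if and only if every $r_n$ starts in degree $n+1$. If $r_{n-1}$ starts in degree $n$, then $r_n$ starts in degree $n+1$ exactly when $\mu_n+\nu_n=\rho_n$. This proves existence, uniqueness and (\ref{eq:rec}).

If $A_+$ is a unital subalgebra, then $R(n-1)\in G(A_+)$. The component of degree $n$ of $\Upsilon(n-1)*\varphi=r_{n-1}*R(n-1)$ is $\rho_n+R(n-1)_n$, and $P_-$ sends it to $\mu_n$. By induction, $\Upsilon(n-1)*\varphi=\varphi^+_{n-1}$ and $\exp(-\mu_n)=\Upsilon_n^-$. If $A_-$ is also a subalgebra, then $\Upsilon(H^+)\subset A_-$, and it suffices to apply $P_-$ to $\Upsilon*(\varphi-e)=\varphi^+-\Upsilon$.
\end{proof}

We keep the notation $\Upsilon(n)$ for the counterterm of order $n$. The objects to be estimated are the four series:
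\begin{equation}\label{eq:four}
	\sum_n n\mu_n,\qquad \sum_n n\nu_n,\qquad D(\Upsilon),\qquad D(\varphi^+).
\end{equation}

\subsection{Two lemmas on the adjoint action}

\begin{defn}
A family of seminorms $|\cdot|$ on the spaces $\frakg_n(A)$ is \emph{adapted} if, for $x\in\frakg_i(A)$, $y\in\frakg_j(A)$ and $i\le j$:
\begin{align}
	|P_-x|&\le K_i|x|,\label{eq:A1}\\
	K_i\,|[x,y]|&\le(i+j)\,|x|\,|y|.\label{eq:A2}
\end{align}
\end{defn}

We put $|x|':=|x|/K_n$ for $x\in\frakg_n(A)$. For a series $y$ and $t>0$, we put $|y|_t:=\sum t^n|y_n|$ and $|y|'_t:=\sum t^n|y_n|'$. Since $K_j\le K_{i+j}$, the family $|\cdot|'$ satisfies (\ref{eq:A2}) with $K$ replaced by $1$. The two lemmas below use only (\ref{eq:A2}).

\begin{lem}\label{lem:Ad}
Let $x\in\frakg_n(A)$ have finite seminorm, and let $t>0$.
\begin{enumerate}
\item If $\psi\in G(A)$ starts in degree $n$ and $\delta:=|D(\psi)|_t<1/2$, then:
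$$
	|\Ad_\psi x-x|_t\le\frac{2\delta}{1-2\delta}\,t^n|x|'.
$$
\item If $y\in\frakg(A)$ vanishes in degrees less than $n$, and $nt^n|x|'\le b<1$, then $|\Ad_{\exp x}y|_s\le|y|_t$ for $s:=t(1-b)^{2/n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The series $z:=\Ad_\psi x-x$ vanishes in degrees less than $2n$, and $(Y-n)z=[D(\psi),x+z]$ by (\ref{eq:D}). For $N\ge2n$ we have $N/(N-n)\le2$, so that (\ref{eq:A2}) gives:
$$
	|z_N|\le2\,|D(\psi)_{N-n}|\,|x|'+2\sum_{i+j=N}|D(\psi)_i|\,|z_j|.
$$
Hence every partial sum $Z$ of $|z|_t$ is finite and satisfies $Z\le2\delta(t^n|x|'+Z)$.

(2) We may assume that $y$ is homogeneous, of degree $j\ge n$. By (\ref{eq:A2}):
$$
	\frac1{k!}|\ad_x^ky|\le\frac{(j+n)\cdots(j+kn)}{k!}\,(|x|')^k|y|=\binom{j/n+k}{k}(n|x|')^k|y|.
$$
Multiplying by $s^{j+kn}$ and summing over $k$, we get $|\Ad_{\exp x}y|_s\le s^j(1-b)^{-1-j/n}|y|$. This is at most $t^j|y|$, because $1+j/n\le2j/n$.
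\end{proof}

\begin{lem}\label{lem:prod}
Let $x_n\in\frakg_n(A)$ satisfy $S:=\sum nt^n|x_n|'\le1/8$. Then $\psi:=\cdots*\exp(x_2)*\exp(x_1)$ satisfies $|D(\psi)|'_t\le2S$.
\end{lem}

\begin{proof}
Each component of $D(\psi)$ depends on finitely many factors, so we may assume that the product is finite. Let $\psi^{[n]}$ be the product of the factors with index at least $n$, and $\delta_n:=|D(\psi^{[n]})|'_t$. By (\ref{eq:D}), $D(\psi^{[n]})=D(\psi^{[n+1]})+n\Ad_{\psi^{[n+1]}}x_n$. If $\delta_{n+1}\le1/4$, then Lemma~\ref{lem:Ad}(1), applied to the family $|\cdot|'$ with $K=1$, gives $\delta_n\le\delta_{n+1}+2nt^n|x_n|'$. By descending induction, $\delta_n\le2\sum_{j\ge n}jt^j|x_j|'\le1/4$ for all $n$.
\end{proof}

\section{The size of counterterms}
\label{sect:size}

\subsection{An a priori estimate}

Each step of (\ref{eq:rec}) forces us to reduce the radius $t$, but it also removes a term from the remainder, and the removed terms control the total loss. The same kind of bookkeeping is used in \cite{LBM} for Lazard elimination.

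\begin{thm}\label{thm:apriori}
Let $|\cdot|$ be adapted, and assume that $\omega:=|D(\varphi)|_1\le1/32$. Put $\tau:=1-4\omega$. Then each series $X$ in (\ref{eq:four}) satisfies:
$$
	\sum_{n\ge1}\tau^n\,\frac{|X_n|}{K_n}\le8\omega.
$$
The same bound holds for $X=D(\Upsilon(m))$, for every $m$.
\end{thm}

\begin{proof}
Set $t_0:=1$ and, recursively:
$$
	b_n:=n\,t_{n-1}^n|\rho_n|,\qquad t_n:=t_{n-1}(1-b_n)^{2/n},\qquad \omega_n:=|D(r_n)|_{t_n},
$$
so that $\omega_0=\omega$. We prove by induction that:
\begin{equation}\label{eq:tele}
	\omega_n\le\omega_{n-1}-b_n/2.
\end{equation}
Write $r:=r_{n-1}$ and $t:=t_{n-1}$. The lowest term of $D(r)$ is $n\rho_n$. Therefore $b_n\le\omega_{n-1}\le1/32$, and:
$$
	|D(r)-n\rho_n|_t=\omega_{n-1}-b_n.
$$
By (\ref{eq:A1}), $|\mu_n|'\le|\rho_n|$ and $|\nu_n|'\le2|\rho_n|$. Using (\ref{eq:D}) and $\Ad_{\exp(-\mu_n)}\mu_n=\mu_n$, we find:
\begin{align*}
	D(r_n)&=-n\mu_n+\Ad_{\exp(-\mu_n)}\bigl(D(r)-n\Ad_r\nu_n\bigr)\\
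	&=\Ad_{\exp(-\mu_n)}\bigl((D(r)-n\rho_n)-n(\Ad_r\nu_n-\nu_n)\bigr).
\end{align*}
The argument of the last adjoint action vanishes in degrees at most $n$. The two parts of Lemma~\ref{lem:Ad} now give:
$$
	\omega_n\le\omega_{n-1}-b_n+\frac{2\omega_{n-1}}{1-2\omega_{n-1}}\cdot2b_n,
$$
which implies (\ref{eq:tele}).

Summing (\ref{eq:tele}) yields $\sum b_n\le2\omega$. Consequently $t_n\ge\prod_j(1-b_j)^2\ge1-4\omega=\tau$, and $\sum n\tau^n|\rho_n|\le2\omega$. It follows that:
$$
	\sum n\tau^n|\mu_n|'\le2\omega,\qquad \sum n\tau^n|\nu_n|'\le4\omega\le1/8.
$$
The remaining assertions follow from Lemma~\ref{lem:prod}.
\end{proof}

\subsection{A Rota--Baxter scheme of maximal growth}

\begin{defn}
A \emph{scheme of size $K$} is a commutative unital algebra $A$ with a linear projector $P_-$ and seminorms $\|\cdot\|_n$, $n\ge1$, such that:
$$
	\|ab\|_{i+j}\le\|a\|_i\|b\|_j,\qquad \|P_-a\|_n\le K_n\|a\|_n.
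$$
It is a \emph{Rota--Baxter scheme} if $A_+$ is a unital subalgebra and $A_-$ is a subalgebra.
\end{defn}

The seminorm $\|\cdot\|_n$ measures amplitudes of order $n$. A Banach algebra with a bounded projector is a scheme of constant size. Other examples are given in \S\ref{ssect:bare}.

By a \emph{bracketing} we mean a planar binary tree $T$ whose leaves are labelled by homogeneous scalar infinitesimal characters. Its degree $N$ is the sum of the degrees of the labels, and $[T]\in\frakg_N$ is the corresponding iterated Lie bracket. For an internal vertex $v$, let $i_v\le j_v$ be the degrees of the two subtrees joined at $v$. We set:
$$
	\kappa(T):=\prod_v\frac{K_{i_v}}{i_v+j_v}.
$$

\begin{prop}\label{prop:lower}
Let $\Xi$ be a family of homogeneous scalar infinitesimal characters, finitely many of each degree, and write $|\xi|$ for the degree of $\xi$. There are a Rota--Baxter scheme $A$ of size $K$ and elements $u_\xi\in A$ with $\|u_\xi\|_{|\xi|}\le1$ such that:
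$$
	\varphi:=e+\sum_{\xi\in\Xi}u_\xi\,\xi
$$
is a character, $D(\varphi)=\sum|\xi|u_\xi\,\xi$, and the following holds. For each bracketing $T$ of degree $N$ with labels in $\Xi$, there is a linear form $\ell_T$ on $A$ such that:
\begin{equation}\label{eq:dual}
	|\ell_T(a)|\le\frac{2^N}{K_N\,\kappa(T)}\|a\|_N,\qquad \ell_T\circ\Upsilon=\ell_T\circ\varphi^+=\pm[T],
\end{equation}
and $\ell_T\circ X_N=\pm N[T]$ for each series $X$ in (\ref{eq:four}).
\end{prop}

The algebra used below is a square-zero variant of the shuffle construction of free Rota--Baxter algebras \cite{GK}; see \cite{MP} for the use of quasi-shuffles in universal formulas for counterterms. The map $s$ is dual to \'Ecalle's arborification \cite{FM}, and $\ell_T\circ s$ is the pairing between graphs and Lie brackets of \cite{SW}.

\begin{proof}
\emph{The algebra.} Let $Sh$ be the shuffle algebra on the alphabet $\Xi$, with product $\sh$. Let $A$ be obtained from $Sh$ by adjoining commuting variables $u_\xi$ with $u_\xi u_{\xi'}=0$ for all $\xi,\xi'$. It is graded by giving the letter $\xi$ and the variable $u_\xi$ the degree $|\xi|$. Its basis consists of the words $w$ and the products $u_\xi w$. Writing $w\xi$ for concatenation, define:
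$$
	P_-(1):=0,\qquad P_-(w):=w\quad(w\ne1),\qquad P_-(u_\xi w):=w\xi.
$$
The image of $P_-$ is spanned by the nonempty words, and is a subalgebra. The kernel is spanned by $1$ and the elements $u_\xi w-w\xi$. The product of $u_\xi w-w\xi$ and $u_{\xi'}w'-w'\xi'$ is sent by $P_-$ to:
$$
	w\xi\sh w'\xi'-(w\sh w'\xi')\xi-(w\xi\sh w')\xi'=0.
$$
So the kernel is a subalgebra as well.

\emph{The seminorms.} Let $\theta$ be a forest of rooted trees with vertices decorated by $\Xi$, and let $|\theta|$ be the sum of the degrees of its decorations. Let $s(\theta)\in Sh$ be the sum of the words obtained by listing the vertices in all orders in which each vertex comes after its descendants. The map $s$ is multiplicative, and $s(B_\xi\theta)=s(\theta)\xi$, where $B_\xi$ grafts a forest on a new root decorated by $\xi$. Put $K(\theta):=\prod_vK_{|\theta_v|}$, where $v$ runs over the vertices and $\theta_v$ consists of $v$ and its descendants.

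On the component of degree $n$ of $A$, let $\|\cdot\|_n$ be the norm whose unit ball is the absolutely convex hull of the elements of degree $n$ among:
\begin{equation}\label{eq:gens}
	s(\theta)/K(\theta),\qquad u_\xi\,s(\theta)/K(\theta).
\end{equation}
The empty forest is allowed. Outside that component, $\|\cdot\|_n$ is infinite. A product of two elements (\ref{eq:gens}) is zero or is again such an element. In degree $n$, the map $P_-$ fixes the elements of the first kind, and sends those of the second kind to $K_n\,s(B_\xi\theta)/K(B_\xi\theta)$. Thus $A$ is a Rota--Baxter scheme of size $K$, and $\|u_\xi\|_{|\xi|}\le1$.

\emph{The linear form.} Expand $T$ as a Lie polynomial in the free associative algebra on $\Xi$. Let $\ell_T(w)$ be the coefficient of $w$ in it, and put $\ell_T(u_\xi w):=0$. Lie polynomials are orthogonal to $1$ and to shuffles of nonempty words \cite[Theorem 3.1]{Reu}. Hence $\ell_T$ vanishes on $1$ and on $I^2$, where $I$ is the ideal of elements of $A$ without constant term.

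The only elements (\ref{eq:gens}) on which $\ell_T$ can be nonzero are therefore the $s(\theta)/K(\theta)$ with $\theta$ a tree of degree $N$. For such a tree let $K^\circ(\theta):=K(\theta)/K_{|\theta|}$. We claim that:
\begin{equation}\label{eq:claim}
	|\ell_T(s(\theta))|\le\prod_v2(i_v+j_v),\qquad\text{and}\qquad K^\circ(\theta)\ge\prod_vK_{i_v}\ \text{ if }\ \ell_T(s(\theta))\ne0,
\end{equation}
the products being over the internal vertices of $T$. This is clear if $T$ is a leaf. Otherwise let $T'$ and $T''$ be the two subtrees at the root of $T$. Splitting a word of $s(\theta)$ into a prefix and a suffix amounts to pruning a forest from $\theta$. The forms $\ell_{T'}$ and $\ell_{T''}$ vanish on $s$ of any forest that is not a tree. Hence:
$$
	\ell_T(s(\theta))=\sum\Bigl(\ell_{T'}(s(\theta'))\,\ell_{T''}(s(\theta''))-\ell_{T''}(s(\theta'))\,\ell_{T'}(s(\theta''))\Bigr),
$$
where the sum is over the edges of $\theta$, and $\theta'$, $\theta''$ are the branch and the trunk obtained by cutting the edge. There are fewer than $N$ edges, so the first claim follows by induction. If one of the products in the sum is nonzero, then $|\theta'|$ is the degree of $T'$ or of $T''$. Since $K$ is nondecreasing, we also have $K^\circ(\theta)\ge K_{|\theta'|}K^\circ(\theta')K^\circ(\theta'')$. The second claim follows by induction. As $T$ has fewer than $N$ internal vertices, (\ref{eq:claim}) gives the inequality in (\ref{eq:dual}).

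\emph{The counterterm.} Because $u_\xi u_{\xi'}=0$, the map $\varphi$ is a character and $D(\varphi)=Y\varphi$. Bogoliubov's recursion gives:
$$
	\Upsilon=\sum_{w=\xi_1\cdots\xi_k}(-1)^k\,w\otimes(\xi_1*\cdots*\xi_k).
$$
So $\ell_T\circ\Upsilon=(-1)^k[T]$, where $k$ is the number of leaves of $T$. The ideal $I$ is stable under $P_\pm$, so all the maps in (\ref{eq:rec}) send $H^+$ into $I$. Modulo $I^2$, we then have on $H_N$:
$$
	\varphi^+\equiv\Upsilon+\varphi,\qquad \Upsilon\equiv-\mu_N,\qquad \varphi^+\equiv\nu_N,\qquad D(\Upsilon)\equiv N\Upsilon,\qquad D(\varphi^+)\equiv N\varphi^+.
$$
The first congruence holds in every positive degree. Since $\ell_T\circ\varphi=0$, the remaining assertions follow.
\end{proof}

\subsection{The optimal bound}

In this subsection each $\frakg_n$ is finite-dimensional, and carries an arbitrary norm. For a scheme $A$, we equip $\frakg_n(A)=A\otimes\frakg_n$ with the projective seminorm:
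$$
	\|x\|:=\inf\Bigl\{\sum\|a_\alpha\|_n\|x_\alpha\|\ :\ x=\sum a_\alpha\otimes x_\alpha\Bigr\}.
$$
Let $(M_n)$ be any positive sequence. Call a bracketing \emph{admissible} if each of its labels of degree $n$ has norm at most $M_n$, and define:
$$
	W_N:=K_N\,\max\bigl\{\kappa(T)\,\|[T]\|\ :\ T\text{ admissible of degree }N\bigr\}.
$$

\begin{thm}[Optimal form of the exponential method]\label{thm:main}
\
\begin{enumerate}
\item For every scheme of size $K$ and every $\varphi\in G(A)$ with $\|D(\varphi)_n\|\le M_n$ for all $n$, each series $X$ in (\ref{eq:four}) satisfies:
$$
	\|X_N\|\le38^N\,W_N\qquad(N\ge1).
$$
\item Suppose that $\dim\frakg_n\le d^n$ for some $d\ge1$ and all $n$. Then there are a Rota--Baxter scheme of size $K$ and a character $\varphi$ with $\|D(\varphi)_n\|\le M_n$ for all $n$, such that each series $X$ in (\ref{eq:four}) satisfies:
$$
	\|X_N\|\ge(2d)^{-2N}\,W_N\qquad(N\ge1).
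$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $x\in\frakg_n(A)$ put:
$$
	|x|:=33^{-n}\inf\Bigl\{\sum\frac{\|a_\alpha\|_n}{\kappa(T_\alpha)}\ :\ x=\sum a_\alpha\otimes[T_\alpha],\ \ T_\alpha\text{ admissible of degree }n\Bigr\}.
$$
Inequality (\ref{eq:A1}) is immediate. If $T$ joins two bracketings $T'$ and $T''$ of degrees $i\le j$, then:
$$
	\bigl[a\otimes[T'],\,b\otimes[T'']\bigr]=ab\otimes[T],\qquad \kappa(T)=\kappa(T')\kappa(T'')\frac{K_i}{i+j}.
$$
This gives (\ref{eq:A2}), so the family is adapted. Using bracketings with a single leaf, and then the definition of $W_n$, we obtain:
$$
	|x|\le33^{-n}\frac{\|x\|}{M_n},\qquad \|x\|\le33^n\,W_n\frac{|x|}{K_n}.
$$
By the first inequality, $|D(\varphi)|_1\le\sum33^{-n}=1/32$. Theorem~\ref{thm:apriori} then gives $|X_N|/K_N\le(8/7)^N$. We conclude by the second inequality, since $33\cdot8/7<38$.

(2) Choose in each $\frakg_n$ an Auerbach basis, that is, a basis of unit vectors whose coordinate forms have norm one. Multiply it by $M_n/(nd^n)$, and let $\Xi$ be the union of the resulting families. The character of Proposition~\ref{prop:lower} satisfies $\|D(\varphi)_n\|\le M_n$.

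An element of $\frakg_n$ of norm at most $M_n$ is a combination of elements of $\Xi$ with coefficients whose moduli add up to at most $nd^{2n}\le(2d^2)^n$. Expand in this way each label of a bracketing that realizes $W_N$. By multilinearity, there is a bracketing $T$ of the same shape, with labels in $\Xi$, such that $K_N\kappa(T)\|[T]\|\ge(2d^2)^{-N}W_N$. On the other hand, Proposition~\ref{prop:lower} gives $\|X_N\|\ge2^{-N}K_N\kappa(T)\|[T]\|$.
\end{proof}

\remark The upper bound covers all projectors, and the lower bound is reached by a Rota--Baxter one. So, under the hypothesis of (2) and up to geometric factors, giving up the Rota--Baxter property does not make the worst case any worse. That hypothesis is satisfied by the Fa\`a di Bruno algebra, the algebra of rooted trees and the shuffle algebra on a finite alphabet.

\section{On convergence and Gevrey classes}
\label{sect:conv}

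\subsection{Values on generators}
\label{ssect:gen}

In the Hopf algebras of renormalization, bounds on $D(\psi)$ can be exchanged for bounds on the amplitudes themselves. Assume that $H$ is a polynomial algebra on homogeneous generators spanning a space $E$, and that $\Delta(h)-h\otimes\un\in H\otimes E$ for $h\in E$. Let $\bar f$ be the infinitesimal character that agrees with $f$ on $E$, and put $x\rhd y:=\overline{x*y}$. Evaluation on $E$ shows that, for $x,y\in\frakg(A)$ and $\psi\in G(A)$:
\begin{equation}\label{eq:prelie}
	[x,y]=x\rhd y-y\rhd x,\qquad Y\bar\psi=D(\psi)+D(\psi)\rhd\bar\psi.
\end{equation}
For the rest of the article we assume that the spaces $\frakg_n(A)$ carry seminorms such that, for some $L\ge1$ and all $x\in\frakg_i(A)$, $y\in\frakg_j(A)$:
\begin{equation}\label{eq:L}
	\|P_-x\|\le K_i\|x\|,\qquad \|x\rhd y\|\le L\,j\,\|x\|\,\|y\|.
\end{equation}
A related linear growth condition appears in \cite{DS}. We write $\|\psi\|_n:=\|\bar\psi_n\|$ for a character $\psi$. For any scheme of size $K$, condition (\ref{eq:L}) holds with $L=2$ in the three following cases.

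\begin{enumerate}
\item \emph{The Fa\`a di Bruno algebra} $F=\CC[a_1,a_2,\ldots]$, with $\|x\|:=\|x(a_n)\|_n$. Here $\Delta(a)=\sum_ja^{j+1}\otimes a_j$ for $a=\sum_{j\ge0}a_j$ and $a_0=\un$. A character $\psi$ is identified with the series $g+\sum\psi(a_n)g^{n+1}$. The infinitesimal characters $x_n$ dual to the $a_n$ satisfy $x_i\rhd x_j=(j+1)x_{i+j}$, so that $[x_i,x_j]=(j-i)x_{i+j}$.

\item \emph{Rooted trees}, with $\|x\|$ the maximum of $\|x(\theta)\|_n$ over the trees $\theta$ with $n$ vertices. In a tree with $i+j$ vertices, the branches with $i$ vertices are disjoint and avoid the root. Their number $c$ satisfies $ci\le i+j-1$, whence $c\le j$.

\item \emph{Feynman graphs of $\phi^4$ theory}, with $\|x\|:=\sum_\Gamma\|x(\Gamma)\|_n/sym(\Gamma)$, the sum being over the one-particle irreducible $n$-loop graphs with two or four legs. Let $\Gamma^{(r)}_n$ be the sum of those with $r$ legs, divided by their symmetry factors. By the coproduct formulas in \cite[\S3.6]{EFP}, the terms of the reduced coproduct that are linear in graphs on both sides are:
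$$
	\sum_{i+j=n}\bigl((j+1)\Gamma_i^{(4)}+2j\,\Gamma_i^{(2)}\bigr)\otimes\Gamma_j^{(4)}
	\qquad\text{and}\qquad
	\sum_{i+j=n}\bigl(j\,\Gamma_i^{(4)}+(2j-1)\Gamma_i^{(2)}\bigr)\otimes\Gamma_j^{(2)}
$$
for $\Gamma_n^{(4)}$ and $\Gamma_n^{(2)}$ respectively. The coproduct of each graph has nonnegative coefficients, so (\ref{eq:L}) follows from the triangle inequality.
\end{enumerate}

\begin{prop}\label{prop:V}
Let $(V_n)$ be a positive sequence such that:
\begin{equation}\label{eq:V}
	V_{i+j}\ge K_iV_iV_j\qquad(i\le j),
\end{equation}
and assume that $\eta:=L\sum n\|\varphi\|_n/V_n\le1/33$. If $\psi$ is one of $\Upsilon$, $\Upsilon(m)$, $\varphi^+$, then:
$$
	\|\psi\|_n\le(1-5\eta)^{-n}K_nV_n.
$$
\end{prop}

\begin{proof}
Put $|x|:=L\|x\|/V_n$ on $\frakg_n(A)$. By (\ref{eq:prelie}), (\ref{eq:L}) and (\ref{eq:V}), this family is adapted. Both $(V_n)$ and $(K_nV_n)$ are supermultiplicative, so that $|x\rhd y|\le j|x||y|$ and $|x\rhd y|'\le j|x|'|y|'$ for $y$ of degree $j$. The second identity in (\ref{eq:prelie}) then gives:
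$$
	|D(\varphi)_n|\le n|\bar\varphi_n|+\sum_{i+j=n}|D(\varphi)_i|\,j|\bar\varphi_j|,\qquad
	|\bar\psi_n|'\le|D(\psi)_n|'+\sum_{i+j=n}|D(\psi)_i|'\,|\bar\psi_j|'.
$$
Summing the first inequality yields $\omega=|D(\varphi)|_1\le\eta/(1-\eta)\le1/32$. Thus Theorem~\ref{thm:apriori} applies, with $\tau\ge1-5\eta$. Summing the second yields $|\bar\psi|'_\tau\le8\omega/(1-8\omega)\le1$.
\end{proof}

Taking logarithms in (\ref{eq:V}) leads to a maximin recurrence of the kind studied in \cite{LR}. We shall only need three explicit solutions of (\ref{eq:V}).

\subsection{From Fa\`a di Bruno to Brjuno}

Call a character $\psi$ \emph{convergent} if $\|\psi\|_n\le R^n$ for some $R$ and all $n$. We set:
$$
	B:=\sum_{n\ge1}\frac{\log K_n}{n(n+1)}.
$$

\begin{thm}\label{thm:brjuno}
\
\begin{enumerate}
\item If $B<\infty$ and $\|\varphi\|_n\le R^n$ for all $n$, then $\|\psi\|_n\le\bigl(43LR\exp(B)\bigr)^n$ for $\psi=\Upsilon,\Upsilon(m),\varphi^+$.
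\item If $B=\infty$, there are a Rota--Baxter scheme of size $K$ and a character $\varphi$ of $F$ with $\|\varphi\|_n\le1$ for all $n$, such that neither $\Upsilon$ nor $\varphi^+$ is convergent.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\beta_n$ be the sum of the first $n-1$ terms of $B$. For $i\le j$, the monotonicity of $K$ gives:
$$
	i(\beta_{i+j}-\beta_i)+j(\beta_{i+j}-\beta_j)\ge\Bigl(\frac j{i+j}+\frac i{i+j}\Bigr)\log K_i=\log K_i.
$$
It also gives $\log K_n\le n(B-\beta_n)$. Hence $V_n:=(36LR)^n\exp(n\beta_n)$ satisfies (\ref{eq:V}), and $K_nV_n\le(36LR\exp(B))^n$. Moreover $\eta\le\sum n\,36^{-n}<1/33$. We conclude by Proposition~\ref{prop:V}, since $36\cdot33/28<43$.

(2) Apply Proposition~\ref{prop:lower} to $\Xi=\{x_n:n\ge1\}$. For $N=2^q$ with $q\ge3$, construct a bracketing $T$ of degree $N$ by splitting $q-2$ times in succession, each degree $n$ being split into $\lceil n/2\rceil-1$ and $\lfloor n/2\rfloor+1$. These two degrees are distinct, so $|[T](a_N)|=\prod_v(j_v-i_v)\ge1$.

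By induction on the depth, the degrees at depth $q-p$ differ from $2^p$ by less than $2$. So for $3\le p\le q$ there are $N2^{-p}$ internal vertices at that depth, each with $i_v\ge2^{p-1}-1$ and $i_v+j_v\le2^{p+1}$. Since $\sum_{p\ge3}2^{-p}(p+1)\log2<1$, we deduce from (\ref{eq:dual}) that, for $\psi=\Upsilon$ and $\psi=\varphi^+$:
\begin{equation}\label{eq:low}
	\|\psi\|_N^{1/N}\ge\frac16\exp\Bigl(\sum_{p=3}^q2^{-p}\log K_{2^{p-1}-1}\Bigr).
\end{equation}
The terms of $B$ with $2^{p-2}\le n<2^{p-1}$ add up to at most $2^{1-p}\log K_{2^{p-1}-1}$. If $B=\infty$, the right-hand side of (\ref{eq:low}) therefore tends to infinity with $q$.
\end{proof}

\remark The example lifts to $\phi^4$ graphs. Let $\Phi:F\to H$ be the graded Hopf algebra map defined by the formal bare coupling constant \cite[\S3.6]{EFP}. The linear part of $\Phi(a_n)$ is $\Gamma_n^{(4)}+2\Gamma_n^{(2)}$. Choose one $n$-loop graph $\Gamma$ with four legs, and let $\xi_n$ take the value $sym(\Gamma)$ on $\Gamma$ and $0$ on all other graphs. Then $\|\xi_n\|=1$ and $\xi_n\circ\Phi=x_n$. The recursion (\ref{eq:rec}) commutes with composition by $\Phi$. So, when $B=\infty$, the family $\Xi=\{\xi_n\}$ gives a convergent character whose bare coupling constant diverges.

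\subsection{Gevrey classes}

Perturbative series are expected to grow factorially. For $\sigma\ge0$, a character $\psi$ is \emph{Gevrey of order $\sigma$} if $\|\psi\|_n\le R^nn!^\sigma$ for some $R$ and all $n$. Its \emph{type} is then $\limsup(\|\psi\|_n/n!^\sigma)^{1/n}$. For $\sigma=1$, this is the inverse of the radius of convergence of the Borel transform $\sum\|\psi\|_ng^n/n!$.

\begin{thm}\label{thm:gevrey}
Let $\varphi$ be Gevrey of order $\sigma$.
\begin{enumerate}
\item If $K_n\le C\lambda^n$ with $C,\lambda\ge1$, then $\Upsilon$ and $\varphi^+$ are Gevrey of order $\sigma':=\max(\sigma,\log_4\lambda)$. For $H=F$ and $K_n=\lambda^n$, this order cannot be lowered in general, even among Rota--Baxter schemes.
\item If $\sigma>0$ and $K_n^{1/n}\to1$, then the types of $\Upsilon$ and $\varphi^+$ are at most the type of $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $i\le j$ we have $(i+j)^{i+j}/(i^ij^j)=(1+j/i)^i(1+i/j)^j\ge4^i$. Hence $V_n:=R^nn^{\sigma'n}/C$ satisfies (\ref{eq:V}). For $R$ large we have $\eta\le1/33$, and Proposition~\ref{prop:V} gives the first assertion.

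For the second, apply Proposition~\ref{prop:lower} to $\Xi=\{n!^\sigma x_n\}$. The resulting character is Gevrey of order $\sigma$. Bracketings with one leaf show that $\Upsilon$ and $\varphi^+$ are of no order less than $\sigma$. Since $n!^\sigma\ge1$, the bound (\ref{eq:low}) still holds. For $K_n=\lambda^n$ its right-hand side is at least $c\lambda^{q/2}=cN^{\log_4\lambda}$, with $c>0$ independent of $N$. So they are of no order less than $\log_4\lambda$ either.

(2) Let $R$ exceed the type of $\varphi$, so that $S:=L\sum n\|\varphi\|_n/(R^nn!^\sigma)$ is finite. Choose $C$ such that $K_i\le C2^{\sigma i/2}$ for all $i$. Then $K_i\le C\binom{i+j}{i}^{\sigma/2}$ for $i\le j$. For a parameter $\Lambda>0$ put:
$$
	v_n:=\frac1C\max_{1\le k\le n}\frac{(C\Lambda)^k}{k!^{\sigma/2}},\qquad V_n:=R^nn!^\sigma v_n.
$$
If $k\le i$ and $l\le j$, then $\binom{k+l}{k}\le\binom{i+j}{i}$. It follows that $Cv_iv_j\le\binom{i+j}{i}^{\sigma/2}v_{i+j}$, and $(V_n)$ satisfies (\ref{eq:V}). The sequence $(v_n)$ is bounded, and $v_n\ge\Lambda$, so that $\eta\le S/\Lambda$. For $\Lambda$ large, Proposition~\ref{prop:V} shows that $\Upsilon$ and $\varphi^+$ have type at most $R/(1-5S/\Lambda)$. Now let $\Lambda$ tend to infinity, and $R$ to the type of $\varphi$.
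\end{proof}

\subsection{On bare coupling constants and dimensional regularization}
\label{ssect:bare}

In \cite[\S3.2]{EFP} the counterfactor of order $n$ defines the order $n$ bare coupling constant $g_{(n)}(g)$. It is shown there that the series associated with $\Upsilon(m)$ is $g_{(1)}\circ\cdots\circ g_{(m)}$. This infinite composition can now be given an analytic meaning.

\begin{cor}
Let $A$ be a commutative Banach algebra, $P_-$ a bounded projector, and $\varphi$ a convergent character of $F$. Then $g_{(1)}\circ\cdots\circ g_{(m)}(g)$ converges uniformly on a disc around $g=0$ to the series associated with $\Upsilon$.
\end{cor}

\begin{proof}
Here $K$ is constant, so $B<\infty$. By Theorem~\ref{thm:brjuno}, the coefficients of the $\Upsilon(m)$ and of $\Upsilon$ obey a common geometric bound. Moreover $\Upsilon(m)$ and $\Upsilon$ agree up to degree $m$.
\end{proof}

In dimensional regularization, poles may accumulate at $\varepsilon=0$ as the loop order grows. This is a reason for letting the seminorms depend on $n$. Let $A$ be the algebra of Laurent series $a=\sum c_j\varepsilon^j$ with finite pole part, whose coefficients are bounded functions on a set of external parameters. Fix $r>0$ and put:
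$$
	\|a\|_n:=\sum_{j\ge-n}\sup|c_j|\,(r/n)^{j+n}
$$
if the pole has order at most $n$, and $\|a\|_n:=\infty$ otherwise. The exponents are nonnegative and $r/n$ decreases with $n$, so $\|ab\|_{i+j}\le\|a\|_i\|b\|_j$. Minimal subtraction keeps the terms with $j<0$. The non-Rota--Baxter projector of \cite[\S4.1]{EFP} keeps in addition finitely many terms $c_j(q)\varepsilon^j$, evaluated at a fixed point $q$ of the parameter set. Both schemes have size $K=1$, and Theorems~\ref{thm:brjuno}(1) and~\ref{thm:gevrey} apply to them.

\subsection{A toy model}

The exponential method depends on the grading, and hence, for $H=F$, on the choice of the coordinate $g$. We show that this is the price of convergence. Take $A=\CC^2$ with the maximum norm, let $A_+$ be the diagonal, and put:
$$
	P_+(a,b):=\Bigl(\frac{a+b}2,\frac{a+b}2\Bigr).
$$
This is a scheme of size $K=1$, and it is not Rota--Baxter. An $A$-valued character of $F$ is a pair of formal diffeomorphisms tangent to the identity. By Theorem~\ref{thm:brjuno}, the exponential method sends convergent pairs to convergent diagonal pairs.

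\begin{prop}
Let $\mathcal R:G(A)\to G(A_+)$ be any map that commutes with conjugation by $G(A_+)$ and satisfies $\mathcal R(\varphi)_1=P_+\varphi_1$. Let $f(g):=\sum_{n\ge1}g^n/n!$ and $\varphi:=(f(g),g)$. Then $\mathcal R(\varphi)$ is not convergent.
\end{prop}

\begin{proof}
Write $\mathcal R(\varphi)=(h,h)$. Conjugation by $(f,f)$ fixes $\varphi$, so $h$ commutes with $f$. The formal diffeomorphisms tangent to the identity that commute with $f$ are its formal iterates $f^{\circ t}=g+tg^2/2+\cdots$, with $t\in\CC$. The condition in degree one gives $t=1/2$. By a theorem of Baker \cite{Ba}, the series $f^{\circ t}$ has a positive radius of convergence only when $t$ is an integer.
\end{proof}

The BCH recursion \cite{EFGM} produces the unique factorization $\varphi=\exp(x_-)*\exp(x_+)$ in which $x_\pm$ are infinitesimal characters with values in $A_\pm$. Conjugation by $G(A_+)=G(\CC)$ preserves these conditions, so the proposition applies to $\mathcal R(\varphi)=\exp(x_+)$. Of the two extensions of the BWH decomposition recalled in the introduction, only the exponential method therefore preserves convergence.

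\begin{thebibliography}{99}

\bibitem{Ba} I.~N.~Baker, \emph{Zusammensetzungen ganzer Funktionen}, Math. Z. {\bf 69} (1958), 121--163.

\bibitem{Br} A.~D.~Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. {\bf 25} (1971), 131--288.

\bibitem{CMN} F.~Casas, A.~Murua, M.~Nadinic, \emph{Efficient computation of the Zassenhaus formula}, Comput. Phys. Commun. {\bf 183} (2012), 2386--2391.

\bibitem{CK} A.~Connes, D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. {\bf 210} (2000), 249--273.

\bibitem{DS} R.~Dahmen, A.~Schmeding, \emph{Lie groups of controlled characters of combinatorial Hopf algebras}, arXiv:1609.02044.

\bibitem{EFGP} K.~Ebrahimi-Fard, J.~M.~Gracia-Bond\'\i a, F.~Patras, \emph{A Lie theoretic approach to renormalization}, Comm. Math. Phys. {\bf 276} (2007), 519--549.

\bibitem{EFGM} K.~Ebrahimi-Fard, L.~Guo, D.~Manchon, \emph{Birkhoff type decompositions and the Baker--Campbell--Hausdorff recursion}, Comm. Math. Phys. {\bf 267} (2006), 821--845.

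\bibitem{EFP} K.~Ebrahimi-Fard, F.~Patras, \emph{Exponential renormalization}, arXiv:1003.1679.

\bibitem{EFP2} K.~Ebrahimi-Fard, F.~Patras, \emph{Exponential renormalization II: Bogoliubov's $R$-operation and momentum subtraction schemes}, arXiv:1104.3415.

\bibitem{FM} F.~Fauvet, F.~Menous, \emph{Ecalle's arborification-coarborification transforms and Connes--Kreimer Hopf algebra}, arXiv:1212.4740.

\bibitem{GK} L.~Guo, W.~Keigher, \emph{Baxter algebras and shuffle products}, Adv. Math. {\bf 150} (2000), 117--149.

\bibitem{LBM} J.~Le Borgne, F.~Marbach, \emph{Local convergence of Sussmann's infinite product for analytic vector fields}, arXiv:2606.14500.

\bibitem{LR} Z.~Li, E.~M.~Reingold, \emph{Solution of a divide-and-conquer maximin recurrence}, SIAM J. Comput. {\bf 18} (1989), 1188--1200.

\bibitem{Men1} F.~Menous, \emph{The Birkhoff decomposition in groups of formal diffeomorphisms}, C. R. Acad. Sci. Paris, Ser. I {\bf 342} (2006), 737--740.

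\bibitem{Men2} F.~Menous, \emph{On the stability of some groups of formal diffeomorphisms by the Birkhoff decomposition}, Adv. Math. {\bf 216} (2007), 1--28.

\bibitem{MP} F.~Menous, F.~Patras, \emph{Renormalization: a quasi-shuffle approach}, arXiv:1703.07304.

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{SW} D.~Sinha, B.~Walter, \emph{Lie coalgebras and rational homotopy theory, I: graph coalgebras}, Homology Homotopy Appl. {\bf 13} (2011), 263--292.

\end{thebibliography}

\end{document}
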